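\documentclass[11pt]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\pa}{\partial}
\newcommand{\sh}{\mathsf{s}}
\newcommand{\ch}{\mathsf{c}}
\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\title[Phase correction and pollution error of CIP-FEM]{Higher-Order Phase Correction and Pollution Error of CIP-FEM for Helmholtz Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On Cartesian meshes, a suitable penalty parameter is known to lower the phase difference of the $p^{\rm th}$ order continuous interior penalty finite element method (CIP-FEM) to $\oo(k(kh)^{2p+2})$. In every dimension, we construct a stable, real symmetric penalty whose phase difference is $\oo(k(kh)^{4p})$ for $p\ge2$ and $\oo(k(kh)^6)$ for $p=1$. It still couples only elements that share a face. We then prove that, for the impedance problem on a cube, the pollution error of every stable penalty has the same order as its phase difference. In particular, the error estimate that Zhou and Wu predicted from numerical tests is true. We also prove their conjectured formula for the leading phase error.
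\end{abstract}

\maketitle

\section{Introduction}
A standard model for time-harmonic waves is the Helmholtz problem
\begin{align}
-\Delta u-k^2u&=f\quad\text{in }\Omega\subset\mathbb R^d,\label{eq}\\
\frac{\pa u}{\pa\mathbf n}+\ii ku&=g\quad\text{on }\pa\Omega,\label{robin}
\end{align}
with wave number $k$, outward normal $\mathbf n$ and $\ii=\sqrt{-1}$. A discretization of mesh size $h$ propagates plane waves with a different wave number $k_h$. The phase difference $k-k_h$ is held responsible for the pollution effect, that is, the growth of the relative error with $k$ at fixed $kh$ \cite{DBB,IB}. For the $p^{\rm th}$ order finite element method (FEM) on Cartesian meshes it has order $k(kh)^{2p}$ \cite{Ain}.

Several modifications reduce the phase difference. Blended quadrature \cite{AW} gains two orders in $kh$, and so does a penalty on derivative jumps of splines \cite{DBC}. The quasi-stabilized FEM \cite{BIPS} reaches $k(kh)^6$ with a nine-point stencil in two dimensions, where pollution cannot be removed entirely \cite{BS}.

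The CIP-FEM, which goes back to \cite{DD}, keeps the finite element space and penalizes jumps of derivatives across faces. Du and Wu \cite{DW} used the normal derivatives of orders $1,\dots,p$ and tuned the parameters for small $p$. The work closest to ours is that of Zhou and Wu \cite{ZW}. Put
\begin{equation}\label{eta}
\eta_n:=\frac1{2n+1}\Big[\frac{n!}{(2n)!}\Big]^2,\qquad\text{so that}\quad \frac{\eta_n}{\eta_{n-1}}=\frac1{4(4n^2-1)}.
\end{equation}
They proved that penalizing the $p^{\rm th}$ normal derivative with parameter $-\eta_p$ gives $|k-k_h|=\oo(k(kh)^{2p+2})$. They conjectured the constant in this bound and asked for explicit parameters that do better. To our knowledge, theirs is the best order proved for the CIP-FEM with general $p$ and $d\ge2$. A gain of two orders was recently obtained for edge elements as well \cite{LuW}.

A smaller phase difference does not by itself imply a smaller error. The implication is known for the linear CIP-FEM in one dimension \cite{BWZ}; see \cite{GZZ,JLSZ} for one-dimensional difference schemes. For $d\ge2$, the error bounds known to us \cite{DW,LiW,ZhuW} contain the pollution term $k(kh)^{2p}$ of the FEM, however the parameters are tuned. The term $k(kh)^{2p+2}$ is predicted in \cite[(5.2)]{ZW} from experiments.

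This paper establishes the following results for all $d\ge1$.
\begin{enumerate}
\item For $p\ge2$, a stable penalty on jumps of normal and mixed derivatives achieves
\[
|k-k_h|=\oo\big(k(kh)^{4p}\big),
\]
which doubles the order of the FEM. For $p=1$ it achieves $\oo(k(kh)^6)$ (Theorem~\ref{main}).
\item For every stable penalty, the worst relative $H^1$ error over plane waves on the unit cube is bounded above and below by multiples of
\[
(kh)^p+\max|k-k_h|,
\]
as soon as this quantity is small. A corresponding upper bound holds for all data (Theorem~\ref{pollution}).
\item For $p\ge2$, two normal derivatives with closed-form parameters already give $\oo(k(kh)^{2p+4})$. The constant conjectured in \cite{ZW} is correct for all $p$ (Theorems~\ref{two} and \ref{twod}).
\end{enumerate}
We do not claim that $4p$ is the highest attainable order.

Several tools are borrowed. The Bloch wave setting is that of \cite{DBB,ZW}. The parameters come from the Loewner construction of rational interpolation \cite{MA}, combined with a two-element polynomial recovery in the spirit of \cite{vLN}. The error analysis uses iterated coercive solves as in \cite{CN} (see also \cite{DW,GS}), Rellich--Morawetz multipliers \cite{Mel}, and weights of Combes--Thomas type \cite{CT}.

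In \S2 we define the penalties and the discrete wave number. The parameters are derived in one dimension in \S3, and \S4 treats higher dimensions. The pollution error is studied in \S5, and technical proofs are collected in the appendix. The constants $C,c>0$ may depend on $p$, $d$ and the penalty, but not on $k,h,f,g$.

\section{CIP-FEM and discrete wave number}
\subsection{CIP-FEM}
Consider the mesh of cubes with vertices $h\mathbb Z^d$. Let $V_h$ be the space of continuous complex functions that are, on each cube, polynomials of degree at most $p$ in each variable. Let $I_h$ be the nodal interpolant. We write $\mathbb P_n$ for the polynomials of degree at most $n$, and $t:=kh\le1$.

Let $\mathcal E_h^i$ be the set of faces orthogonal to the $x_i$-axis. On such a face $\pa_n:=\pa_i$, the operators $\nabla_\tau$ and $\Delta_\tau$ act in the remaining variables, and $[v]$ is the trace from the side of larger $x_i$ minus the other trace.

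\begin{definition}[Face penalty]
A face penalty is a form
\begin{equation}\label{J}
J(u,v)=\sum_{i=1}^d\sum_{e\in\mathcal E_h^i}\sum_{\alpha,\beta}\gamma^i_{\alpha\beta}\,h^{|\alpha|+|\beta|-1}\int_e[\pa^\alpha u]\,[\pa^\beta\bar v],
\end{equation}
with finitely many coefficients $\gamma^i_{\alpha\beta}=\gamma^i_{\beta\alpha}$, each a real polynomial in $t^2$. On a bounded domain the sum runs over interior faces.
\end{definition}

Such a form vanishes if $u$ is smooth, and it couples only elements that share a face. Put $|v|_J^2:=\sum_e\sum_{j=1}^ph^{2j-1}\|[\pa_n^jv]\|_e^2$. Inverse inequalities give, face by face,
\[
|J(u,v)|\le C|u|_J|v|_J,\qquad |v|_J\le C\|\nabla v\|\qquad(u,v\in V_h).
\]

\begin{definition}[Stability]
We call $J$ stable if there are $c>0$ and $n_0$ such that, for $t=0$ and on every cube $(0,nh)^d$ with $n\ge n_0$,
\begin{equation}\label{stable}
\|\nabla v\|^2+J(v,v)\ge c\|\nabla v\|^2\qquad\forall v\in V_h.
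\end{equation}
\end{definition}

Then \eqref{stable} also holds for small $t$, with a smaller $c$. The CIP-FEM for the homogeneous equation in $\mathbb R^d$ reads
\begin{equation}\label{cip}
(\nabla u_h,\nabla v)-k^2(u_h,v)+J(u_h,v)=0\quad\text{for all compactly supported }v\in V_h.
\end{equation}

\subsection{Discrete wave number}
From here to the end of \S4 we rescale to $h=1$, so that $k$ becomes $t$. For $\theta\in[-\pi,\pi]^d$ let $V_\theta$ be the space of finite element functions with $v(x+m)=e^{\ii\theta\cdot m}v(x)$ for all $m\in\mathbb Z^d$. On $V_\theta$, inner products and norms refer to the cell $(0,1)^d$. Let $\cA(u,v)$ be the contribution to \eqref{cip} of this cell and of its $d$ faces through the origin.

Summing over translates shows that $u\in V_\theta$ solves \eqref{cip} if and only if $\cA(u,\cdot)=0$ on $V_\theta$. If this happens for some $u\neq0$ and $\theta=t_h\bm\nu$, where $|\bm\nu|=1$ and $t_h>0$, we call $k_h=t_h/h$ a discrete wave number in the direction $\bm\nu$.

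Let $J$ be stable. Letting $n\to\infty$ in \eqref{stable} gives, for small $t$,
\begin{equation}\label{garding}
\cA(v,v)\ge c\|\nabla v\|^2-t^2\|v\|^2\ge(c|\theta|^2-t^2)\|v\|^2\qquad\forall v\in V_\theta.
\end{equation}
Let $\mu(\theta,t)$ be the smallest eigenvalue of the Hermitian form $\cA$ with respect to $(\cdot,\cdot)$. By \eqref{garding}, $\mu(0,0)=0$ is simple, with constant eigenfunction. Hence, near $(0,0)$, the other eigenvalues are bounded below by a positive constant. Moreover, $\mu$ and its eigenfunction $\phi$, normalized by $\phi(0)=1$, are analytic in $(\theta,t^2)$.

Suppose that $u\in V_\theta$, $u(0)=1$, and $|\cA(u,v)-\lambda(u,v)|\le\epsilon\|v\|$ for all $v\in V_\theta$, with $\theta,t,\lambda,\epsilon$ small. Expanding $u$ in eigenfunctions gives
\begin{equation}\label{temple}
\phi=u+\oo(\epsilon),\qquad \mu=\cA(u,u)/\|u\|^2+\oo(\epsilon^2).
\end{equation}

\begin{lemma}\label{bloch}
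Let $J$ be stable and let $\theta$ and $t>0$ be small.

{\rm(a)} Uniformly in $t$, $\phi=I_he^{\ii\theta\cdot x}+\oo(|\theta|^{p+1})$ and $\mu=|\theta|^2-t^2+\oo(|\theta|^{2p+2})$.

{\rm(b)} In each direction there is exactly one discrete wave number, and
\[
t-t_h=\frac{\mu(t\bm\nu,t)}{2t}\big(1+\oo(t^2)\big).
\]

{\rm(c)} The function $\mu(\theta,|\theta|)$ vanishes at $\theta=0$ to a finite even order $2q+2$, with $q\ge p$. Consequently $\delta:=\max_{\bm\nu}|k-k_h|$ satisfies $ck(kh)^{2q}\le\delta\le Ck(kh)^{2q}$.
\end{lemma}

\begin{proof}
(a) Take $u=I_he^{\ii\theta\cdot x}$ and $\lambda=|\theta|^2-t^2$. The form $(\nabla\cdot,\nabla\cdot)-|\theta|^2(\cdot,\cdot)$ on Bloch functions vanishes if one argument is $e^{\ii\theta\cdot x}$. The interpolation error and the jumps of the derivatives of $u$ are $\oo(|\theta|^{p+1})$. So $\epsilon=\oo(|\theta|^{p+1})$ and $\cA(u,u)-\lambda\|u\|^2=\oo(|\theta|^{2p+2})$, and \eqref{temple} applies.

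(b) By \eqref{garding} a solution requires $|\theta|\le Ct$, and there only the eigenvalue $\mu$ can vanish. By (a) and analyticity, $\pa_s\mu(s\bm\nu,t)=2s(1+\oo(s^{2p}))$ and $\mu(0,t)=-t^2$. So the root is unique and $t_h=t(1+\oo(t^{2p}))$. The mean value theorem gives the formula.

(c) The function is analytic, and it is even by complex conjugation. For $\theta=(s,0,\dots,0)$, the determinant of $\cA$ in the nodal basis is a polynomial in $e^{\pm\ii s}$ and $t^2$, which is nonzero by \eqref{garding}. Since $s$ and $e^{\ii s}$ are algebraically independent, it does not vanish identically on $t=s$. The rest follows from (a) and (b).
\end{proof}

\section{Dispersion analysis in one dimension}
Let $d=1$ and $z=\ii\theta$. Define $Iu$ on each element as the polynomial in $\mathbb P_p$ that agrees with $u$ at the endpoints and whose derivative is the $L^2$ projection of $u'$ onto $\mathbb P_{p-1}$. Our trial function is $u_z:=Ie^{zx}\in V_\theta$. Jumps are taken at $x=0$ unless they are summed over mesh points. Put
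\[
\sh=2\sinh\frac z2,\qquad \ch=\cosh\frac z2,\qquad
\psi_n={}_0F_1\Big(;n+\frac32;\frac{z^2}{16}\Big)=1+\frac{z^2}{8(2n+3)}+\cdots,
\]
\[
\xi=\frac{p^2-1}{3(4p^2-1)},\qquad \zeta=\xi-\frac{\eta_p}{\eta_{p-1}}=\frac{4p^2-7}{12(4p^2-1)}.
\]
The following computation is proved in Appendix~\ref{A1}. For $p=1$, the terms involving $a_{p-1}$ and $\rho_{p-1}$ are omitted.

\begin{lemma}\label{residual}
We have $[u_z^{(j)}]=z^{p+1}a_j(z)$ for $j=p-1,p$, and for all $v\in V_\theta$,
\begin{equation}\label{res}
(u_z',v')+z^2(u_z,v)=z^{p+1}\Big(\rho_p(z)\overline{[v^{(p)}]}+\rho_{p-1}(z)\overline{[v^{(p-1)}]}\Big),
\end{equation}
where
\begin{align*}
a_p&=\psi_{p-1}\sh/z,& \rho_p&=\eta_pz^2\psi_p\ch/\sh^2-\eta_{p+1}z^3\psi_{p+1}/\sh,\\
a_{p-1}&=(\psi_{p-2}\sh-z\psi_{p-1}\ch)/z^2,& \rho_{p-1}&=-\eta_pz^2\psi_p/\sh.
\end{align*}
The functions $a_p,\rho_p$ are even, $a_{p-1},\rho_{p-1}$ are odd, and
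\begin{equation}\label{taylor}
\begin{aligned}
a_p&=1+\oo(z^2),&\rho_p&=\eta_pa_p-2\eta_{p+1}z^2+\oo(z^4),\\
a_{p-1}&=-\xi z+\oo(z^3),\quad&\rho_{p-1}&=-\eta_pz+\oo(z^3).
\end{aligned}
\end{equation}
\end{lemma}

Let $P_n$ be the Legendre polynomials on $(0,1)$, and $\kappa_n:=P_n^{(n)}=(2n)!/n!$. Then $\|P_n/\kappa_n\|^2=\eta_n$.

\begin{lemma}\label{trace}
For a finite element function $v$ on $(0,n)$, with sums over interior mesh points,
\[
\eta_{p-1}\sum\big|[v^{(p)}]\big|^2\le4\|v'\|^2,\qquad \eta_{p-1}\sum\big|[v^{(p-1)}]\big|^2\le\|v'\|^2.
\]
\end{lemma}

\begin{proof}
On an element write $v'=\sum_jb_jP_j/\kappa_j$, so that $\|v'\|^2=\sum_j\eta_j|b_j|^2$ there. Then $v^{(p)}=b_{p-1}$, and for $p\ge2$ the endpoint values of $v^{(p-1)}$ are $b_{p-2}\pm b_{p-1}/2$. Use $|x-y|^2\le2|x|^2+2|y|^2$ and $4\eta_{p-1}\le\eta_{p-2}$.
\end{proof}

We first add one term to the penalty of \cite{ZW}. For general $h$ and $d$ let
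\begin{equation}\label{Jgamma}
J_\gamma(u,v):=\sum_e\int_e\Big(-\eta_ph^{2p-1}[\pa_n^pu][\pa_n^p\bar v]+\gamma h^{2p-3}[\pa_n^{p-1}u][\pa_n^{p-1}\bar v]\Big).
\end{equation}
Thus $J_0$ is the penalty of \cite{ZW}. By Lemma~\ref{trace}, applied along coordinate lines, and by $4\eta_p\le\eta_{p-1}/3$, the penalty $J_\gamma$ is stable in every dimension if $\gamma\ge-\eta_{p-1}/2$.

\begin{theorem}\label{two}
Let $d=1$ and $\gamma\ge-\eta_{p-1}/2$. The CIP-FEM with penalty $J_\gamma$ satisfies
\[
k-k_h=\tfrac12D(\gamma)\,k(kh)^{2p+2}+\oo\big(k(kh)^{2p+4}\big),
\]
where $D=2\eta_2=1/360$ for $p=1$, and
\[
D(\gamma)=2\eta_{p+1}+\zeta\eta_{p-1}\frac{\eta_p+\xi\gamma}{\eta_{p-1}+\gamma}\qquad\text{for }p\ge2.
\]
For $p\ge2$, $D$ vanishes at
\begin{equation}\label{gstar}
\gamma_*=-\eta_{p-1}\frac{2\eta_{p+1}+\zeta\eta_p}{2\eta_{p+1}+\xi\zeta\eta_{p-1}}\in\Big(-\frac{\eta_{p-1}}2,0\Big).
\end{equation}
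\end{theorem}

\begin{proof}
Take $t=|\theta|$. Since $\bar u_z=u_{-z}$, Lemma~\ref{residual} gives
\begin{align*}
\cA(u_z,v)&=-z^{p+2}(\eta_p+\xi\gamma)\overline{[v^{(p-1)}]}+\oo(|\theta|^{p+3})\|v\|,\\
\cA(u_z,u_z)&=\theta^{2p+2}\big((\rho_p-\eta_pa_p)a_p-(\rho_{p-1}+\gamma a_{p-1})a_{p-1}\big)\\
&=\big(2\eta_{p+1}+\xi(\eta_p+\xi\gamma)\big)\theta^{2p+4}+\oo(\theta^{2p+6}).
\end{align*}
For $p=1$ we have $\xi=0$ and $\phi=u_z$, and the claim follows from Lemma~\ref{bloch}(b).

Let $p\ge2$, and let $W\subset V_\theta$ consist of the functions vanishing at the mesh points. By \eqref{temple}, $\mu=\oo(\theta^{2p+4})$ and $\phi-u_z=\oo(|\theta|^{p+2})$, and $\phi-u_z\in W$. Eliminating this component from the eigenvalue equation gives
\[
\mu=\cA(u_z,u_z)-\sup_{0\ne v\in W}\frac{|\cA(u_z,v)|^2}{\cA(v,v)}+\oo(|\theta|^{2p+5}).
\]
For $v\in W$ with $\|v\|=1$, we have $[v^{(p)}]=\oo(\theta)$ and $[v^{(p-1)}]=-v^{(p)}+\oo(\theta)$, where $v^{(p)}$ is the value on $(0,1)$; see \eqref{jumps}. Hence $\cA(v,v)=\|v'\|^2+\gamma|v^{(p)}|^2+\oo(\theta)$. The minimum of $\|v'\|^2/|v^{(p)}|^2$ on $W$ is $\eta_{p-1}$, attained at $v'=P_{p-1}$. So the supremum equals
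\[
\frac{(\eta_p+\xi\gamma)^2}{\eta_{p-1}+\gamma}\,\theta^{2p+4}+\oo(|\theta|^{2p+5}).
\]
As $\mu$ is even, we obtain
\begin{equation}\label{mu1}
\mu(\theta,|\theta|)=D(\gamma)\theta^{2p+4}+\oo(\theta^{2p+6}),
\end{equation}
and Lemma~\ref{bloch}(b) gives the expansion. Finally, by \eqref{eta},
\begin{equation}\label{D0}
D(0)=2\eta_{p+1}+\zeta\eta_p=\frac{\eta_p}{12}\Big(1-\frac{24}{(2p-1)(2p+1)(2p+3)}\Big).
\end{equation}
Since $\xi\ge\frac1{15}$, $\zeta\ge\frac1{20}$ and $\eta_p\le\frac1{60}\eta_{p-1}$, it follows that $|\gamma_*|\le\frac5{12}\eta_{p-1}$.
\end{proof}

\begin{remark}
The value $D(0)/2$ is the coefficient $c_p$ conjectured in \cite[Remark~3.1(e)]{ZW}, with the parameter there read in absolute value. For $p=1,2,3$ it equals $1/720$, $1/22400$ and $97/254016000$, as tabulated there. For $p=2$, \eqref{gstar} gives $\gamma_*=-1/40$.
\end{remark}

To go further we use all jumps. Write $\bm j(v):=([v'],\dots,[v^{(p)}])^T$ and
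\[
\bm a(z):=z^{-p-1}\bm j(u_z)=\sum_{s\ge0}\bm a_sz^s,\qquad \bm a_s=\frac{\bm j(Ix^{p+1+s})}{(p+1+s)!}\in\mathbb Q^p.
\]
The next lemma is proved by the classical zero count for polynomials orthogonal on two disjoint intervals.

\begin{lemma}\label{flags}
Let $0\le r\le p-1$. If the entries of index $r+1,\dots,p$ of $\sum_{s=0}^{p-r-1}c_s\bm a_s$ vanish, then all $c_s$ vanish.
\end{lemma}

\begin{proof}
We may take the $c_s$ real. Put $Q=\sum_sc_sx^{p+1+s}/(p+1+s)!\in\mathbb P_{2p-r}$. The pieces of $IQ$ on $(-1,0)$ and $(0,1)$ differ by an element of $\mathbb P_r$. After subtracting one of them from $Q$, we may assume that both lie in $\mathbb P_r$.

On each interval $Q'-(IQ)'$ is orthogonal to $\mathbb P_{p-1}$, so it has at least $p$ zeros there. By Rolle's theorem $Q^{(r+1)}$ has at least $p-r$ zeros in each open interval. Its degree is below $2(p-r)$, so it vanishes.
\end{proof}

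The case $r=0$ shows that $A:=(\bm a_0,\dots,\bm a_{p-1})$ is invertible. Define
\begin{equation}\label{ell}
(\ell_0v,\dots,\ell_{p-1}v)^T:=A^{-1}\bm j(v),\qquad \ell_p=\ell_{p+1}:=0.
\end{equation}
Then
\begin{equation}\label{ellu}
\ell_su_z=z^{p+1}\lambda_s(z),\qquad\lambda_s(z)=z^s+\oo(z^p)\qquad(0\le s\le p+1).
\end{equation}
So $\ell_s$ recovers the derivative of order $p+1+s$ from the jumps.

Let $\Phi(z,y):=\rho_p(z)a_p(y)+\rho_{p-1}(z)a_{p-1}(y)$ and
\begin{equation}\label{loewner}
L(z,y):=\frac{y^2\Phi(z,y)-z^2\Phi(y,z)}{z^2-y^2},\qquad L'(z,y):=\frac{\Phi(y,z)-\Phi(z,y)}{z^2-y^2}.
\end{equation}
Since $\Phi(-z,-y)=\Phi(z,y)$, both numerators vanish for $y=\pm z$. Hence $L$ and $L'$ are analytic near the origin and symmetric, and
\begin{equation}\label{identity}
\Phi+L+z^2L'=0.
\end{equation}
Our penalty parameters $\gamma_{sr}$ and $\gamma'_{sr}$, $0\le s,r\le p-1$, are the Taylor coefficients of $z^sy^r$ in $L$ and $L'$, respectively. They are rational numbers depending only on $p$. By \eqref{taylor} and \eqref{identity},
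\begin{equation}\label{low}
\gamma_{00}=-\eta_p,\qquad \gamma_{01}=0,\quad \gamma_{11}=-\xi\eta_p\quad(p\ge2),\qquad \gamma'_{00}=2\eta_2\quad(p=1).
\end{equation}

\begin{lemma}\label{order}
The form
\[
B(u,v):=(u',v')+z^2(u,v)+\sum_{s,r=0}^{p-1}(\gamma_{sr}+z^2\gamma'_{sr})\,\ell_su\,\overline{\ell_rv}
\]
satisfies $B(u_z,v)=\oo(|\theta|^{2p+1})\|v\|$ for $v\in V_\theta$, and $B(u_z,u_z)=\oo(\theta^{4p+2})$. For $p=1$, $B(u_z,u_z)=\oo(\theta^8)$.
\end{lemma}

\begin{proof}
By \eqref{res}, $B(u_z,v)=z^{p+1}\bm r(z)\cdot\overline{\bm j(v)}$ with an analytic vector $\bm r$, and
\[
\Psi(z,y):=\bm r(z)\cdot\bm a(y)=\Phi(z,y)+\sum_{s,r}(\gamma_{sr}+z^2\gamma'_{sr})\lambda_s(z)\lambda_r(y).
\]
By \eqref{identity}, $\Psi=E+z^2E'$, where
\[
E=\sum_{s,r}\gamma_{sr}\lambda_s(z)\lambda_r(y)-L,\qquad E'=\sum_{s,r}\gamma'_{sr}\lambda_s(z)\lambda_r(y)-L'.
\]
These series are symmetric, and by \eqref{ellu} each of their monomials is divisible by $z^p$ or by $y^p$. The coefficient of $y^r$ in $\Psi$ therefore gives $\bm r(z)\cdot\bm a_r=\oo(z^p)$ for $r<p$. As $A$ is invertible, $\bm r=\oo(z^p)$. This proves the first claim and shows that $z^p$ divides $\Psi$.

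Write $E'=z^pE_1+y^pE_2$. By symmetry $\Psi(z,y)-\Psi(y,z)=(z^2-y^2)E'$, that is,
\[
\Psi(z,y)-(z^2-y^2)z^pE_1=\Psi(y,z)+(z^2-y^2)y^pE_2.
\]
The left side is divisible by $z^p$ and the right side by $y^p$, so both are divisible by $z^py^p$. Taking $y=-z$ gives $\Psi(z,-z)=\oo(z^{2p})$. It remains to note that $B(u_z,u_z)=\theta^{2p+2}\Psi(z,-z)$. For $p=1$, \eqref{taylor} and \eqref{low} give
\[
\Psi(z,-z)=a_1(\rho_1-\eta_1a_1+2\eta_2z^2a_1)=\oo(z^4).\qedhere
\]
\end{proof}

\section{Extension to multi-dimensions}
Theorem~\ref{two} extends by separation of variables.

\begin{theorem}\label{twod}
Let $d\ge1$ and $\gamma\ge-\eta_{p-1}/2$. The CIP-FEM with penalty $J_\gamma$ satisfies
\[
k-k_h=\tfrac12D(\gamma)\Big(\sum_{i=1}^d\nu_i^{2p+4}\Big)k(kh)^{2p+2}+\oo\big(k(kh)^{2p+4}\big).
\]
For $p\ge2$ and $\gamma=\gamma_*$, the phase difference is thus $\oo(k(kh)^{2p+4})$.
\end{theorem}

\begin{proof}
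The space $V_\theta$ is a tensor product, and $\cA+t^2(\cdot,\cdot)$ is the tensor sum of one-dimensional forms independent of $t$. Hence $\mu(\theta,|\theta|)$ is the sum of the expressions \eqref{mu1} at $\theta_1,\dots,\theta_d$. Apply Lemma~\ref{bloch}(b).
\end{proof}

The form $B$ is harder to extend, because it depends on the normal component $\theta_i$ of the wave vector. On a plane wave, however, $\theta_i^2$ acts as $t^2+\Delta_\tau$, and this operator is available on a face. Apply \eqref{ell} in the normal direction, so that $\ell_sv$ is a polynomial on each face, and define
\begin{equation}\label{Jstar}
J^\star(u,v):=\sum_e\sum_{s,r=0}^{p-1}\int_e\Big((\gamma_{sr}-t^2\gamma'_{sr})\,\ell_su\,\overline{\ell_rv}+\gamma'_{sr}\nabla_\tau\ell_su\cdot\nabla_\tau\overline{\ell_rv}\Big)+\sigma S(u,v).
\end{equation}
Here $\sigma\ge0$ is a constant and $S$ is the Hermitian form with
\begin{equation}\label{S}
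S(v,v):=\sum_{i=1}^d\sum_{e\in\mathcal E_h^i}\sum_{s=0}^{p-1}\Big(\|\ell_{s+2}v+(\Delta_\tau+t^2)\ell_sv\|_e^2+\sum_{j\ne i}\|\pa_j^{p-s}\ell_sv\|_e^2\Big).
\end{equation}
This is a face penalty for $h=1$, and \eqref{J} prescribes its scaling with $h$. For $p=1$ we take $\sigma=0$, which gives
\begin{equation}\label{p1}
J^\star(u,v)=\sum_e\int_e\Big(-\Big(\frac h{12}+\frac{k^2h^3}{360}\Big)[\pa_nu][\pa_n\bar v]+\frac{h^3}{360}\nabla_\tau[\pa_nu]\cdot\nabla_\tau[\pa_n\bar v]\Big).
\end{equation}
This penalty is stable by Lemma~\ref{trace}. For $p\ge2$ we have no control on the size or sign of the higher parameters. The term $S$ restores stability without lowering the order.

\begin{lemma}\label{stab}
For $p\ge2$ there is $\sigma_0=\sigma_0(p,d)$ such that $J^\star$ is stable for all $\sigma\ge\sigma_0$.
\end{lemma}

\begin{proof}
Let $t=0$ and let $v$ be a finite element function on $(0,n)^d$. Write $S=S(v,v)$ and
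\[
X^2:=\sum_e\sum_s\|\nabla_\tau\ell_sv\|_e^2,\qquad Y^2:=\sum_e\sum_{s\ge2}\|\ell_sv\|_e^2.
\]

\noindent\textbf{Step 1}. We show that $S$ controls the jumps of the jumps. Let $\Sigma$ be an interior mesh cell of codimension two, orthogonal to the axes $x_i$ and $x_j$. At a point of $\Sigma$ let $U_{lm}$, $1\le l,m\le p$, be the jump in both $x_i$ and $x_j$ of $\pa_i^l\pa_j^mv$.

The entry $(A^{-1}U)_{sm}$, $0\le s<p$, is the jump across $\Sigma$ of $\pa_j^m\ell_sv$, with $\ell_s$ taken on the faces orthogonal to $x_i$. For $m\ge p-s$, its $L^2(\Sigma)$ norm is bounded by $C\|\pa_j^{p-s}\ell_sv\|$ on the two adjacent faces. The same holds for $A^{-1}U^T$, with $i$ and $j$ exchanged.

Suppose that all these entries with $m\ge p-s$ vanish. Then column $m$ and row $m$ of $U$ lie in the span of $\bm a_0,\dots,\bm a_{p-m-1}$. In particular, row $p$ and column $p$ vanish. If all rows and columns of index greater than $m$ vanish, Lemma~\ref{flags} with $r=m$ shows that row $m$ and column $m$ vanish. Thus $U=0$. These entries therefore define a norm on $p\times p$ matrices, and
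\[
\sum_\Sigma\|U\|_\Sigma^2\le CS.
\]

\noindent\textbf{Step 2}. Let $n\ge N\ge1$. Along a line in the direction $x_j$ inside an interior mesh hyperplane, $y=\ell_sv$ is a continuous piecewise polynomial. The jumps of its derivatives are entries of $A^{-1}U$.

Cut the line into blocks of between $N$ and $2N$ elements. On a block, $y=Q+y_1$, where $Q\in\mathbb P_p$ is the first piece of $y$, and $\|y_1\|_{H^1}$ is at most $C_N$ times the norm of the jumps in the block. By scaling, $\|Q'\|\le CN^{-1}\|Q\|$. Summing, and using Step~1 and $|v|_J\le C\|\nabla v\|$, we get
\begin{equation}\label{X}
X^2\le CN^{-2}\|\nabla v\|^2+C_NS,
\end{equation}
with $C$ independent of $N$. The first term of \eqref{S} and an inverse inequality give $Y^2\le C(X^2+S)$.

\noindent\textbf{Step 3}. By \eqref{taylor}, $[\pa_n^pv]-\ell_0v$ and $[\pa_n^{p-1}v]+\xi\ell_1v$ are combinations of the $\ell_sv$ with $s\ge2$. Hence \eqref{low} yields
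\[
J^\star(v,v)\ge-\eta_p\sum_e\|[\pa_n^pv]\|_e^2-\frac{\eta_p}\xi\sum_e\|[\pa_n^{p-1}v]\|_e^2-CY\|\nabla v\|-CX^2+\sigma S.
\]
By Lemma~\ref{trace}, the first two terms together are at least
\[
-\Big(\frac1{4p^2-1}+\frac3{4(p^2-1)}\Big)\|\nabla v\|^2\ge-\frac13\|\nabla v\|^2.
\]
Young's inequality now gives
\[
\|\nabla v\|^2+J^\star(v,v)\ge\tfrac12\|\nabla v\|^2-C(X^2+S)+\sigma S.
\]
Insert \eqref{X} and choose first $N$ and then $\sigma_0$ large. This proves \eqref{stable} with $c=1/4$ and $n_0=N$.
\end{proof}

We can now prove the main result on the phase difference.

\begin{theorem}\label{main}
Let $d\ge1$. Fix $\sigma\ge\sigma_0(p,d)$ if $p\ge2$, and $\sigma=0$ if $p=1$. The face penalty $J^\star$ is stable. For small $kh$, the CIP-FEM with this penalty has exactly one discrete wave number in each direction, and in all directions
\[
|k-k_h|\le\begin{cases}Ck(kh)^{4p},&p\ge2,\\ Ck(kh)^6,&p=1.\end{cases}
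\]
\end{theorem}

\begin{proof}
By Lemmas~\ref{bloch} and \ref{stab} it suffices to estimate $\mu(\theta,t)$ for $t=|\theta|$. Let $z_j=\ii\theta_j$, $u=\prod_ju_{z_j}(x_j)$ and $v=\prod_jv_j(x_j)$ with $v_j\in V_{\theta_j}$. Put
\begin{align*}
m_j&=(u_{z_j},v_j),& b_j&=(u_{z_j}',v_j')+z_j^2(u_{z_j},v_j),\\
B_j&=B(u_{z_j},v_j),& n_j&=\textstyle\sum_{s,r}\gamma'_{sr}\,\ell_su_{z_j}\,\overline{\ell_rv_j}.
\end{align*}
Since $-t^2=\sum_jz_j^2$, we have
\begin{equation}\label{tensor}
\cA(u,v)=\sum_iB_i\prod_{l\ne i}m_l+\sum_{i\ne j}n_ib_j\prod_{l\ne i,j}m_l+\sigma S(u,v).
\end{equation}

On an element, $u_z^{(m)}=z^mu_z+\oo(z^{p+1})$ for each $m$. By \eqref{ellu}, on the face $x_i=0$ of the cell,
\[
\ell_{s+2}u+(\Delta_\tau+t^2)\ell_su=z_i^{p+1+s}\Big(t^2+\sum_jz_j^2\Big)\prod_{j\ne i}u_{z_j}+\oo(t^{2p+1})=\oo(t^{2p+1}).
\]
Likewise $\pa_j^{p-s}\ell_su=\oo(t^{p+1+s}\,t^{p-s})=\oo(t^{2p+1})$. Hence $S(u,v)=\oo(t^{2p+1})\|v\|$ and $S(u,u)=\oo(t^{4p+2})$.

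By \eqref{res} and \eqref{ellu}, $n_i$ and $b_j$ are $\oo(t^{p+1})$ for bounded $v_j$, and they are $\oo(t^{2p+2})$ for $v=u$. Let $v$ run through the product nodal basis. Then Lemma~\ref{order} and \eqref{tensor} give
\[
\cA(u,v)=\oo(t^{2p+1})\|v\|\quad\forall v\in V_\theta,\qquad \cA(u,u)=\oo(t^{4p+2}).
\]
So $\mu=\oo(t^{4p+2})$ by \eqref{temple}.

For $p=1$ the space $V_\theta$ is spanned by $u$, and $\sigma=0$. Then \eqref{tensor} and Lemma~\ref{order} give $\mu=\oo(t^8)$. Lemma~\ref{bloch}(b) completes the proof.
\end{proof}

\section{Pollution error}
Let $\Omega=(0,1)^d$, $1/h\in\mathbb N$, $k\ge1$, $f\in L^2(\Omega)$ and $g\in L^2(\pa\Omega)$. Now $V_h$ is the finite element space on $\Omega$. With $\langle\cdot,\cdot\rangle$ the inner product of $L^2(\pa\Omega)$, put
\[
a(u,v):=(\nabla u,\nabla v)-k^2(u,v)+\ii k\langle u,v\rangle,\qquad a_h:=a+J.
\]
The CIP-FEM for \eqref{eq}--\eqref{robin} seeks $u_h\in V_h$ with
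\begin{equation}\label{bvp}
a_h(u_h,v)=(f,v)+\langle g,v\rangle\qquad\forall v\in V_h.
\end{equation}
We use the notation
\[
\en v^2:=\|\nabla v\|^2+k^2\|v\|^2,\qquad C_{f,g}:=\|f\|+\|g\|_{\pa\Omega},\qquad
\mathcal E(u):=\inf_{v\in V_h}\big(\en{u-v}+|v|_J\big).
\]
The Scott--Zhang interpolant \cite{SZ} reproduces polynomials locally, and polynomials have no jumps. Hence $\mathcal E(u)\le Ch^s|u|_{H^{s+1}}$ for $1\le s\le p$.

Throughout this section $J$ is stable, $q$ and $\delta$ are as in Lemma~\ref{bloch}(c), and $t$ is small. The scheme is consistent to order $2q$ only away from $\pa\Omega$. Near $\pa\Omega$, the impedance condition provides a stronger bound on the solution, which compensates for this loss. We express both facts through weighted norms.

A \emph{weight} is a positive Lipschitz function $\omega$ with $|\nabla\omega|\le\varepsilon k\omega$, where the small constant $\varepsilon$ is fixed in Appendix~\ref{A2}. Then $1/\omega$ is a weight too, and $\omega$ varies by a bounded factor on sets of diameter $\oo(1/k)$. For functions $v$ and antilinear functionals $F$ on $H^1(\Omega)$, let
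\[
\|v\|_{M,\omega}^2:=\sum_{|\alpha|\le M}k^{-2|\alpha|}\|\omega\pa^\alpha v\|^2,\qquad
\|F\|_{-1,\omega}:=\sup_{0\ne v\in H^1}\frac{|F(v)|}{\|v\|_{1,1/\omega}}.
\]
A function $f$ is identified with the functional $(f,\cdot)$. The weight that matters is
\[
w:=k^{-1/2}+\big(1+\tfrac\varepsilon2k\dist(x,\pa\Omega)\big)^{-2}.
\]
It satisfies $k^{-1/2}\le w\le2$, and therefore
\begin{equation}\label{compare}
\en v\le k^{3/2}\|v\|_{1,w},\qquad \|F\|_{-1,w}\le4\|F\|_*,\quad\text{where }\|F\|_*:=\|F\|_{-1,1/w}.
\end{equation}

Let $b:=a+2k^2(\cdot,\cdot)$ and $b_h:=b+J$. Define $RF,KF\in H^1(\Omega)$ and $K_hF\in V_h$ by
\[
a(RF,v)=2k^2F(v),\qquad b(KF,v)=2k^2F(v),\qquad b_h(K_hF,v)=2k^2F(v),
\]
with $v\in H^1(\Omega)$ in the first two equations and $v\in V_h$ in the third. Then $R=K+KR=K+RK$, so that
\begin{equation}\label{split}
R=\sum_{j=1}^mK^j+RK^m.
\end{equation}

For a real Lipschitz function $\chi$ and $v\in V_h$, put $T_\chi v:=I_h(\chi v)$. Let $G$ be an element or a pair of elements sharing a face, and let $\chi_G$ be a value of $\chi$ on $G$. Equivalence of norms gives
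\begin{equation}\label{comm}
\|T_{\chi-\chi_G}v\|_G+h\|\nabla T_{\chi-\chi_G}v\|_G\le Ch\|\nabla\chi\|_{L^\infty(G)}\|v\|_G.
\end{equation}

The next three lemmas are proved in Appendices~\ref{A2}--\ref{A4}. Their constants may depend on $m$ and $M$.

\begin{lemma}\label{elliptic}
For every weight $\omega$:

{\rm(a)} $\|KF\|_{1,\omega}+\|K_hF\|_{1,\omega}\le C\|F\|_{-1,\omega}$ and $\en{(K-K_h)F}\le C\mathcal E(KF)$;

{\rm(b)} $\|K^mF\|_{M,\omega}\le C\|F\|_{-1,\omega}$ if $m>dM$;

{\rm(c)} $\|(K^m-K_h^m)F\|_{1,\omega}\le Ct^p\|F\|_{-1,\omega}$ if $m\ge m_0(p,d)$.
\end{lemma}

\begin{lemma}\label{resolvent}
The operator $R$ is well defined, and $\|RK^mF\|_{M,w}\le C\|F\|_*$ if $m>dM$.
\end{lemma}

\begin{lemma}\label{corrector}
Let $M=2q+d+4$. There is a linear map $\Pi:H^{M+2}(\Omega)\to V_h$ such that $\|z-\Pi z\|_{1,w}\le Ct^p\|z\|_{M,w}$ and, for all $v\in V_h$,
\[
|a_h(\Pi z,v)-a(z,v)|\le C\Big(k^2(t^p+kt^{2q})\|z\|_{M,w}+t^p\|\Delta z+k^2z\|_{M,1/w}\Big)\|v\|_{1,w}.
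\]
\end{lemma}

\begin{theorem}\label{pollution}
Let $J$ be a stable face penalty with phase difference $\delta=\max_{\bm\nu}|k-k_h|$. There is $c_0>0$ such that, if $kh\le c_0$ and $\delta\le c_0$, then \eqref{bvp} has a unique solution, $\en{u_h}\le CC_{f,g}$, and
\begin{equation}\label{upper}
\en{u-u_h}\le C\mathcal E(u)+C\big((kh)^p+\delta\big)C_{f,g}.
\end{equation}
If the exact solution is a plane wave $u=e^{\ii k\bm\nu\cdot x}$, then
\begin{equation}\label{twosided}
c\big((kh)^p+|k-k_h(\bm\nu)|\big)\le\frac{\en{u-u_h}}{\en u}\le C\big((kh)^p+\delta\big).
\end{equation}
\end{theorem}

\begin{proof}
Put $\epsilon:=t^p+\delta$, which is comparable to $t^p+kt^{2q}$. Fix $M$ as in Lemma~\ref{corrector}, and $m\ge m_0$ with $m>d(M+2)$.

\noindent\textbf{Step 1}. We construct an approximate inverse. Guided by \eqref{split}, set
\[
R_h^0F:=\sum_{j=1}^mK_h^jF+\Pi z,\qquad z:=RK^mF.
\]
The three lemmas and \eqref{compare} give $\|R_h^0F\|_{1,w}\le C\|F\|_*$. For $v\in V_h$ we have $a_h(K_hF,v)=2k^2(F-K_hF)(v)$, so the sum telescopes. As $a(z,v)=2k^2(K^mF,v)$, we find
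\[
a_h(R_h^0F,v)-2k^2F(v)=2k^2\big((K^m-K_h^m)F,v\big)+a_h(\Pi z,v)-a(z,v).
\]
Note that $\Delta z+k^2z=-2k^2K^mF$. By Lemma~\ref{elliptic}(b),(c) with $\omega=1/w$ and Lemmas~\ref{resolvent} and \ref{corrector}, the right side is bounded by $Ck^2\epsilon\|F\|_*\|v\|_{1,w}$. By the Hahn--Banach theorem it equals $-2k^2F_1(v)$ for a functional $F_1$ with $\|F_1\|_*\le C\epsilon\|F\|_*$.

Choose $c_0$ so that $C\epsilon\le1/2$, and repeat the construction with $F_1$, and so on. Then $u_h=R_h^0F+R_h^0F_1+\cdots$ satisfies $a_h(u_h,v)=2k^2F(v)$ for all $v\in V_h$, and
\begin{equation}\label{neumann}
\|u_h\|_{1,w}\le C\|F\|_*,\qquad\|u_h-R_h^0F\|_{1,w}\le C\epsilon\|F\|_*.
\end{equation}
The square system is solvable for every right side, so its solution is unique.

\noindent\textbf{Step 2}. Take $2k^2F(v)=(f,v)+\langle g,v\rangle$, so that $u=RF$. Since $w\ge k^{-1/2}$ in $\Omega$ and $w\ge1$ on $\pa\Omega$, the trace inequality \eqref{wtrace} gives $\|F\|_*\le Ck^{-3/2}C_{f,g}$. With \eqref{compare} and \eqref{neumann} this bounds $\en{u_h}$.

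By \eqref{split}, \eqref{neumann} and Lemma~\ref{corrector}, the error $e=u-u_h$ splits as
\[
e=e_1+e_2,\qquad e_1=\sum_{j=1}^m(K^j-K_h^j)F,\qquad\|e_2\|_{1,w}\le C\epsilon\|F\|_*.
\]
Since
\[
K_h^m(K^j-K_h^j)=(K_h^m-K^m)K^j+(K^{m+j}-K_h^{m+j}),
\]
Lemma~\ref{elliptic} gives $\|K_h^me\|_{1,w}\le C\epsilon\|F\|_*$. Hence $\en{K_h^me}\le C\epsilon C_{f,g}$.

Finally, $u=K(F+u)$ and $u_h=K_h(F+u_h)$. So $e=r+K_he$, where $r=(K-K_h)(F+u)$ satisfies $\en r\le C\mathcal E(u)$. Iterating gives $e=\sum_{j<m}K_h^jr+K_h^me$, and \eqref{upper} follows from Lemma~\ref{elliptic}(a).

\noindent\textbf{Step 3}. Let $u=e^{\ii k\bm\nu\cdot x}$. Then $\en u=\sqrt2k$, $C_{f,g}\le Ck$ and $\mathcal E(u)\le Ckt^p$, which gives the upper bound in \eqref{twosided}.

Choose $i$ with $|\nu_i|\ge d^{-1/2}$. On each element $\pa_iu_h$ has degree below $p$ in $x_i$, while the Legendre coefficient of degree $p$ of $\pa_iu$ in $x_i$ has modulus at least $ckt^p$. Hence
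\begin{equation}\label{local}
\en e\ge ckt^p.
\end{equation}

Fix $0\le\chi\in C_c^\infty(\Omega)$, $\chi\not\equiv0$, and put $\mathcal C(y,v):=a_h(y,T_\chi v)-a_h(T_\chi y,v)$. In each local term of $\mathcal C$ we may replace $\chi$ by $\chi-\chi_G$. So \eqref{comm} gives
\[
|\mathcal C(y,v)|\le Ck^{-1}\en y\,\en v.
\]
Let $\tilde u=e^{\ii k_h\bm\nu\cdot x}$, and let $\phi_h$ be the Bloch solution of \eqref{cip} with this wave vector and $\phi_h(0)=1$. By Lemma~\ref{bloch}(a), $\en{\phi_h-I_h\tilde u}\le Ckt^p$. Both $u_h$ and $\phi_h$ solve the homogeneous discrete equations away from $\pa\Omega$, where $a_h$ is Hermitian. Hence $\mathcal C(u_h,\phi_h)=0$, and
\[
|\mathcal C(I_hu,I_h\tilde u)|\le C(\en e+kt^p).
\]
On $G$, the derivatives of order $j$ of $(\chi-\chi_G)u$ and $(\chi-\chi_G)\tilde u$ are $\oo(k^{j-1})$. Interpolation estimates in each local term therefore give
\[
\mathcal C(I_hu,I_h\tilde u)=a(u,\chi\tilde u)-a(\chi u,\tilde u)+\oo(kt^p)=(k^2-k_h^2)(\chi u,\tilde u)+\oo(kt^p).
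\]
Since $|k-k_h|\le c_0$ is small, $|(\chi u,\tilde u)|\ge c$. Thus $k|k-k_h|\le C(\en e+kt^p)$. Together with \eqref{local} this proves the lower bound.
\end{proof}

Combining Theorem~\ref{pollution} with Theorems~\ref{twod} and \ref{main}, we obtain the following estimates.

\begin{corollary}
Let $n=2p+2$ for the penalty $J_0$ of \cite{ZW}, let $n=2p+4$ for $J_{\gamma_*}$ with $p\ge2$, and let $n=\max\{4p,6\}$ for $J^\star$. If $k(kh)^n$ is sufficiently small, then \eqref{bvp} is uniquely solvable. If moreover $|u|_{H^{p+1}}\le Ck^pC_{f,g}$, then
\[
\en{u-u_h}\le C\big((kh)^p+k(kh)^n\big)C_{f,g}.
\]
\end{corollary}

\begin{remark}
{\rm(a)} For $J_0$ this is the estimate predicted in \cite[(5.2)]{ZW}. By \eqref{twosided} and Theorem~\ref{twod} it is sharp.

{\rm(b)} With $J^\star$, a prescribed relative accuracy for plane waves is reached with $h\sim k^{-1-1/(4p)}$. The corresponding condition for the FEM is $h\sim k^{-1-1/(2p)}$.

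{\rm(c)} We do not know the highest order attainable by a stable face penalty for $d\ge2$. Nor have we shown, for $p\ge3$, that $4p$ is attainable with only the $p$ parameters of \cite{DW}. The threshold $\sigma_0$ and the dependence of the constants on $p$ are not quantified here, and Theorem~\ref{pollution} is proved for the cube only.
\end{remark}

\appendix
\section{Appendix}
\subsection{Proof of Lemma~\ref{residual}}\label{A1}
On $(0,1)$ we have the classical expansion $e^{zx}=e^{z/2}\sum_nz^n\psi_nP_n/\kappa_n$. Hence $u_z'=e^{z/2}\sum_{n<p}z^{n+1}\psi_nP_n/\kappa_n$. For $n\ge1$ we have $\int_0^xP_n/\kappa_n=(P_{n+1}-P_{n-1})/\kappa_{n+1}$, so
\[
e_z:=e^{zx}-u_z=e^{z/2}\sum_{n\ge p}\frac{z^{n+1}\psi_n}{\kappa_{n+1}}(P_{n+1}-P_{n-1}).
\]
Write $v\in V_\theta$ as $\sum_nv_nP_n/\kappa_n$ on $(0,1)$. From $v(x-1)=e^{-z}v(x)$ we get
\begin{equation}\label{jumps}
e^{z/2}[v^{(p)}]=\sh v_p,\qquad e^{z/2}[v^{(p-1)}]=\sh v_{p-1}-\ch v_p.
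\end{equation}
For $v=u_z$ we have $v_p=e^{z/2}z^p\psi_{p-1}$ and, if $p\ge2$, $v_{p-1}=e^{z/2}z^{p-1}\psi_{p-2}$. This gives $a_p$ and $a_{p-1}$.

Next, $(e_z',v')=0$, and the form in \eqref{res} vanishes on $e^{zx}$. Using $(2n-1)\kappa_{n+1}\kappa_{n-1}=1/\eta_n$, we obtain
\[
(u_z',v')+z^2(u_z,v)=-z^2(e_z,v)=e^{z/2}z^{p+3}\big(\eta_p\psi_p\bar v_{p-1}+z\eta_{p+1}\psi_{p+1}\bar v_p\big).
\]
Since $\bar z=-z$, \eqref{jumps} gives for $z\ne0$
\[
e^{z/2}\bar v_p=-\overline{[v^{(p)}]}/\sh,\qquad e^{z/2}\bar v_{p-1}=\ch\,\overline{[v^{(p)}]}/\sh^2-\overline{[v^{(p-1)}]}/\sh.
\]
This proves \eqref{res} for $z\neq0$, and both sides vanish for $z=0$. Finally,
\begin{align*}
a_p&=1+\Big(\frac1{24}+\frac1{8(2p+1)}\Big)z^2+\cdots,\\
\rho_p&=\eta_p+\Big(\frac{\eta_p}{24}+\frac{\eta_p}{8(2p+3)}-\eta_{p+1}\Big)z^2+\cdots,\\
a_{p-1}&=\Big(-\frac1{12}+\frac1{8(2p-1)}-\frac1{8(2p+1)}\Big)z+\cdots,
\end{align*}
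and \eqref{taylor} follows from \eqref{eta}.\qed

\subsection{Proof of Lemma~\ref{elliptic}}\label{A2}
The trace inequality applied to $\omega v$ gives
\begin{equation}\label{wtrace}
\|\omega v\|_{\pa\Omega}^2\le Ck\|v\|_{1,\omega}^2.
\end{equation}
Hence $|a(u,v)|+|b(u,v)|\le Ck^2\|u\|_{1,\omega}\|v\|_{1,1/\omega}$.

(a) For $z=KF$, test with $\omega^2z$ and use $\re b(z,\omega^2z)\ge(1-2\varepsilon)k^2\|z\|_{1,\omega}^2$.

For $v\in V_h$ put $y=T_\omega v$, so that $v=T_{1/\omega}y$. Apply \eqref{comm} in each local term of $b_h$, with an inverse trace inequality for the boundary terms. This gives
\[
|b_h(T_{1/\omega}y,T_\omega y)-b_h(y,y)|\le C\varepsilon\en y^2.
\]
By stability, $\re b_h(y,y)\ge c\en y^2$. Also $\|v\|_{1,\omega}+\|T_\omega y\|_{1,1/\omega}\le Ck^{-1}\en y$. We fix $\varepsilon$ small and conclude that
\begin{equation}\label{infsup}
k^2\|v\|_{1,\omega}\le C\sup_{0\ne v'\in V_h}\frac{|b_h(v,v')|}{\|v'\|_{1,1/\omega}}.
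\end{equation}
This bounds $K_hF$. For any $y\in V_h$,
\begin{equation}\label{strang}
b_h(K_hF-y,v')=b(KF-y,v')-J(y,v'),
\end{equation}
and \eqref{infsup} with $\omega=1$ gives the second claim.

(b) Let $f\in L^2$ and $z=Kf$, and let $x_c$ be the centre of $\Omega$. The function $\tilde z=e^{\ii k|x-x_c|^2}z$ satisfies the homogeneous Neumann condition, and $|\Delta\tilde z|\le C(k^2|f|+k^2|z|+k|\nabla z|)$. Extend $\tilde z$ by even reflections, apply the interior $H^2$ estimate on balls of radius $1/k$, and sum with the weights. By (a),
\begin{equation}\label{H2}
\|Kf\|_{2,\omega}\le C\|f\|_{0,\omega}.
\end{equation}

Let $D_i:=1-k^{-2}\pa_i^2$, and let $K_i$ be its inverse in the variable $x_i$, with homogeneous impedance conditions at $x_i=0,1$. Then $K=K_iH_i$ on $L^2$, where $H_i:=D_iK$ is bounded in $\|\cdot\|_{0,\omega}$ by \eqref{H2}.

The operator $K_i$ preserves the space of $H^2$ functions with homogeneous impedance data, and it commutes with $\Delta$ on this space. So it commutes with $K$, and clearly with every $K_j$. Since $K_i$ is injective, $H_i$ also commutes with $K$, $K_j$ and $H_j$. In multi-index notation we get
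\begin{equation}\label{shift}
D^\alpha K^mF=H^\alpha K^{m-|\alpha|}F\qquad(|\alpha|<m).
\end{equation}
The one-dimensional interpolation inequality, applied in each variable on cubes of side comparable to $1/k$, gives
\begin{equation}\label{interp}
\|z\|_{M,\omega}\le C\sum_{\alpha\in\{0,M\}^d}\|D^\alpha z\|_{0,\omega}.
\end{equation}
This proves (b).

(c) Put $Z=K_h-K$. Take for $y$ in \eqref{strang} the Scott--Zhang interpolant of $KF$. Its local error and jump estimates, together with \eqref{infsup}, give
\[
\|ZF\|_{1,\omega}\le Ct^s\|KF\|_{s+1,\omega}\qquad(1\le s\le p).
\]
By \eqref{H2} and (b), with $r=d(p+1)+1$,
\[
\|Zf\|_{1,\omega}\le Ct\|f\|_{0,\omega},\qquad\|ZK^rF\|_{1,\omega}\le Ct^p\|F\|_{-1,\omega}.
\]
The adjoints of $K$ and $K_h$ are obtained by changing the sign of the boundary term, and they obey the same bounds. By duality with the weight $1/\omega$, the second bound holds for $K^rZ$ too.

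Expand $(K+Z)^m-K^m$ into products of factors $K$ and $Z$. A product with more than $p$ factors $Z$ has norm $\oo(t^p)$ by (a) and the first bound. If $m\ge m_0:=(p+1)r+p$, every other product contains $ZK^r$ or $K^rZ$. This proves (c).\qed

\subsection{Proof of Lemma~\ref{resolvent}}\label{A3}
Let $f\in L^2$, and let $z\in H^1$ satisfy $a(z,v)=2k^2(f,v)$ for all $v$. Then $z=K(f+z)\in H^2$. Put
\[
N:=k^2\int_\Omega|f|\,(|\nabla z|+k|z|).
\]
The imaginary part of $a(z,z)$ gives $k^2\|z\|_{\pa\Omega}^2\le CN$. With the multiplier $\mathcal Mz=(x-x_c)\cdot\nabla z+\frac{d-1}2z$, integration by parts gives
\[
4k^2\re(f,\mathcal Mz)=\en z^2+\tfrac12\|\nabla z\|^2_{\pa\Omega}-\tfrac12k^2\|z\|_{\pa\Omega}^2-2\re\langle\pa_{\mathbf n}z,\mathcal Mz\rangle.
\]
Since $\pa_{\mathbf n}z=-\ii kz$, it follows that
\begin{equation}\label{rellich}
\en z^2+\|\nabla z\|_{\pa\Omega}^2+k^2\|z\|_{\pa\Omega}^2\le CN.
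\end{equation}
This implies uniqueness, so $R$ exists by the Fredholm alternative.

Next let $s=1+kx_1$ and $\psi=-1/s$, and use the multiplier $\psi\pa_1z+\frac12\psi'z$. The data and boundary terms are $\oo(N)$ by \eqref{rellich}, so
\[
2\int_\Omega\psi'|\pa_1z|^2+\re\int_\Omega\psi''\,\pa_1z\,\bar z=\oo(N).
\]
Put
\[
X_1=\|s^{-1}\pa_1z\|,\qquad X_0=k\|s^{-2}z\|,\qquad Y=k\re\int_\Omega s^{-3}\pa_1z\,\bar z.
\]
The last identity says $X_1^2=Y+\oo(N/k)$. Integration by parts and \eqref{rellich} give $\frac32X_0^2=Y+\oo(N/k)$. Hence
\[
Y\le\tfrac12(X_0^2+X_1^2)=\tfrac56Y+\oo(N/k),
\]
so that $kX_0^2\le CN$. The same holds at each face of $\Omega$. With \eqref{rellich} we obtain
\[
k^3\|z\|_{0,w}^2\le CN\le Ck^3\|f\|_{0,1/w}\|z\|_{1,w}.
\]
By Lemma~\ref{elliptic}(a), $\|z\|_{1,w}\le C(\|f\|_{0,w}+\|z\|_{0,w})$. Therefore
\begin{equation}\label{weighted}
\|Rf\|_{0,w}\le C\|f\|_{0,1/w}.
\end{equation}
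The operators $K_i$ commute with $R$ for the same reason as with $K$. As in \eqref{shift}, we get $D^\alpha RK^mF=RH^\alpha K^{m-|\alpha|}F$ for $|\alpha|<m$. The lemma follows from \eqref{weighted} and \eqref{interp}.\qed

\subsection{Proof of Lemma~\ref{corrector}}\label{A4}
Rescale to $h=1$. For a node $y$ with basis function $\varphi_y$, write the eigenfunction of \S2 as $\phi(y)=U_y(\theta,t)e^{\ii\theta\cdot y}$. By Lemma~\ref{bloch} and analyticity,
\[
U_y=1+\oo(|\theta|^{p+1}),\qquad
\mu(\theta,t)=(|\theta|^2-t^2)\tilde\mu(\theta,t)+\mu(\theta,|\theta|),
\]
where $\tilde\mu=1+\oo(|\theta|^{2p+2})$ is analytic and $\mu(\theta,|\theta|)=\oo(|\theta|^{2q+2})$. Away from the boundary, $a_h(\phi,\varphi_y)=\mu\,(\phi,\varphi_y)$. Hence
\begin{equation}\label{symbol}
a_h(\phi,\varphi_y)-a(e^{\ii\theta\cdot x},\varphi_y)=e^{\ii\theta\cdot y}\big((|\theta|^2-t^2)W_y(\theta,t)+\oo(|\theta|^{2q+2})\big),
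\end{equation}
where
\[
W_y:=e^{-\ii\theta\cdot y}(\tilde\mu\phi-e^{\ii\theta\cdot x},\varphi_y)=\oo(|\theta|^{p+1}).
\]
Both $U_y$ and $W_y$ are periodic in $y$. Let $\tilde U_y$ and $\tilde W_y$ be their Taylor polynomials of degree $2q+1$ in $\theta$. Their coefficients are bounded uniformly in $t$. At all nodes define
\[
(\Pi z)(y):=\big(\tilde U_y(-\ii\nabla)z\big)(y).
\]
The nodal values of $\Pi z-I_hz$ involve only derivatives of $z$ of order at least $p+1$. Local Sobolev and interpolation inequalities therefore give the bound on $z-\Pi z$. In the original variables they also give
\begin{equation}\label{crude}
|a_h(\Pi z,v)-a(z,v)|\le Ck^2t^p\|z\|_{M,w}\|v\|_{1,1/w}.
\end{equation}

For a node $y$ away from the boundary, consider the functional
\[
\Lambda_yz:=a_h(\Pi z,\varphi_y)-a(z,\varphi_y)+\big(\tilde W_y(-\ii\nabla)(\Delta+t^2)z\big)(y).
\]
It is bounded on $H^M(G_y)$, uniformly in $t$, where $G_y$ is a cube of fixed size around $y$. By \eqref{symbol}, $\Lambda_ye^{\ii\theta\cdot x}=\oo(|\theta|^{2q+2})$. So $\Lambda_y$ annihilates the polynomials of degree at most $2q+1$, and the Bramble--Hilbert lemma gives
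\[
|\Lambda_yz|\le C\sum_{2q+2\le|\alpha|\le M}\|\pa^\alpha z\|_{G_y}.
\]
The term with $\tilde W_y$ involves only derivatives of $(\Delta+t^2)z$ of order at least $p+1$. Now return to the original variables and sum over the nodes. If $v\in V_h$ vanishes at all nodes within distance $1/k$ of $\pa\Omega$, we obtain
\begin{equation}\label{fine}
|a_h(\Pi z,v)-a(z,v)|\le Ck^2t^{2q}\|z\|_{M,1}\|v\|+Ct^{p+1}\|\Delta z+k^2z\|_{M,1/w}\|v\|_{0,w}.
\end{equation}
Here $\|z\|_{M,1}\|v\|\le k\|z\|_{M,w}\|v\|_{0,w}$, because $w\ge k^{-1/2}$.

For general $v$, take $\chi=\max\{0,\min\{1,2-k\dist(x,\pa\Omega)\}\}$. Apply \eqref{fine} to $v-T_\chi v$ and \eqref{crude} to $T_\chi v$. Since $w\ge c$ on the support of $T_\chi v$, \eqref{comm} gives $\|T_\chi v\|_{1,1/w}\le C\|v\|_{1,w}$. Adding the two estimates proves the lemma.\qed

\end{document}
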